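\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{On a level set proof of the oracle inequality\\ for total variation regularization over tree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
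We give a short proof of the sharp oracle inequality of Ortelli and van de Geer for the total variation regularized estimator over tree graphs that can be cut into path graphs. In this inequality the distances between jumps enter through their harmonic mean. Passing to level sets reduces the problem to three one-line estimates for an interval of a path. The only probabilistic step is a union bound over $2n$ Gaussian variables. No projections, weighted compatibility constants or interpolating vectors are used, and branching points need no treatment. The constants improve and the minimum length assumptions disappear. The same reduction gives an oracle inequality over every tree graph in terms of the unweighted compatibility constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

This paper simplifies the proof of the main result of \citet{OvdG18}, a sharp oracle inequality for the total variation regularized estimator over trees made of path graphs. The result is their Corollary 6.1, together with its versions for the path graph (Corollary 4.4) and for the path graph with one branch (Corollary 5.4). All numbers refer to the arXiv version of June 2018. We recover the three statements with the same tuning parameter, the same confidence level and a smaller remainder.

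The original proof projects the noise onto the piecewise constant signals and turns the lengths of the antiprojections into weights. It then needs a lower bound on a weighted compatibility constant, a bound on the increments of the weights, and a case analysis at the branching point. We avoid all of these steps. Every term in the quantity to be bounded is an integral over the level sets of the error, so it is enough to bound that quantity for indicators of intervals. An interval of a path contains two, one or none of the ends of the path, and each case takes one line. The whole proof is Appendix \ref{appA}, and it uses no outside result.

Section \ref{sec1} fixes the framework and discusses earlier work. Section \ref{sec2} presents the approach and our main theorem. Section \ref{sec3} reads off from it the statements of \citet{OvdG18}. Section \ref{sec4}, which is not needed for the rest, treats arbitrary trees, and Section \ref{sec5} concludes. The proofs are in the appendices.

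\subsection{General framework}

Let $\G=(V,E)$ be a graph on $n$ vertices with incidence matrix $D$, so that $\abs{(Df)_e}=\abs{f_u-f_v}$ for an edge $e=\{u,v\}$. We put $\norm{f}_n^2=\norm{f}_2^2/n$. The data are $Y=f^0+\epsilon$ with $\epsilon\sim\mathcal{N}_n(0,\sigma^2\mathrm{I}_n)$, and for $\lambda>0$ the estimator is
\[
\widehat f:=\arg\min_{f\in\R^n}\left\{\norm{Y-f}_n^2+2\lambda\norm{Df}_1\right\}.
\]
For a set $S\subseteq E$ of $s$ candidate jumps, with complement $-S$, the \textbf{approximation error} is
\[
\E(S):=\inf_{f\in\R^n}\left\{\norm{f-f^0}_n^2+4\lambda\norm{(Df)_{-S}}_1\right\}.
\]
For $A\subseteq V$ and $x\in\R^n$ we write $x(A):=\sum_{v\in A}x_v$. The set of edges with exactly one endpoint in $A$ is $\partial A$.

\subsection{Graphs cut into path graphs}\label{notation}

In Sections \ref{sec2} and \ref{sec3} we fix $g$ vertex-disjoint paths of $\G$ that cover $V$, and we let $S$ consist of edges of these paths. Deleting $S$ cuts the paths into
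\[
r:=s+g
\]
smaller paths, called \textbf{segments}. A segment $J$ has $d_J\ge1$ vertices, and $k_J\in\{0,1,2\}$ edges of $S$ are attached to it. The lengths $d_J$ are the numbers $d^i_j$ of \citet{OvdG18}. We put
\[
d_{\max}:=\max_J d_J,\qquad K:=\sum_J\frac{k_J^2}{d_J}.
\]
An \textbf{interval} is a nonempty set of consecutive vertices of one segment. It is an \textbf{end interval} if it contains an end of that segment. There are at most $2n$ end intervals.

\subsection{Review of the literature}

\subsubsection{Oracle inequalities}

\begin{itemize}
\item \textbf{\citet{DHL17}} introduce the method of projections and weighted compatibility constants, and apply it to the path graph. \citet{OvdG18} extend it to trees, relying on the compatibility bounds of \citet{vdG18}. \citet{OvdG19} remove the detour through the Lasso.

\item \textbf{\citet{OvdG21}} give the simplest earlier route to a sharp oracle inequality of this type that we know of. They replace the compatibility calculation by an interpolating vector. The projection, the $\chi^2$ bound and the lengths of the antiprojections remain. One then builds a vector that obeys the resulting weights and bounds its increments. In the bound they state for the path graph, the harmonic term carries an additional factor $1+\log d_J$, although the bound profits from consecutive jumps of equal sign.

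\item \textbf{\citet{LSRT16}} control the noise on the path graph through a piecewise monotone lower interpolant of the error. \citet{GLCS20} and \citet{vdG20} save a logarithmic factor on the path graph with finer tools. We do not try to save this factor.
\end{itemize}

\subsubsection{Pointwise bounds and level sets}

\begin{itemize}
\item \textbf{\citet{Z19}} bounds $\abs{\widehat f_v-f^0_v}$ on the path graph for a piecewise constant $f^0$, and deduces the harmonic mean rate for the choice $f=f^0$; see also \citet{ZC22}. The vector $a$ of Definition \ref{defa} has essentially the shape of this pointwise bound.

\item \textbf{\citet{C24}} derives such bounds from a min-max formula for $\widehat f_v$, in which the three positions of an interval inside a segment already appear. \citet{CG26} extend the formula to all graphs using the level sets of $\widehat f$, and \citet{Z26} studies the level sets of the error on the grid.

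\item \textbf{\citet{B11}} describes total variation as the integral of the cut function over level sets. This is the classical coarea formula, which we also use.
\end{itemize}

The pointwise results are the closest in spirit to ours. They bound the fitted values and are not sharp oracle inequalities. Our contribution is to apply the interval estimates, through the coarea formula, to an arbitrary vector. This allows any $f^0$ and any oracle $f$, with leading constant one.

\section{Approach by level sets}\label{sec2}

Put $\tau:=n\lambda$, and for $h\in\R^n$ let
\[
\Phi(h):=\norm{(Dh)_S}_1-\norm{(Dh)_{-S}}_1,\qquad Z(h):=\epsilon'h+\tau\Phi(h).
\]
The first step is the standard one for sharp oracle inequalities. It holds for every graph and every $S\subseteq E$.

\begin{lemma}[Basic inequality]\label{lbasic}
If $Z(h)\le R\norm{h}_2$ for all $h\in\R^n$, then
\[
\norm{\widehat f-f^0}_n^2\le\E(S)+R^2/n.
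\]
\end{lemma}

\begin{proof}
This is shown in Appendix \ref{appA}.
\end{proof}

We bound $Z$ vertex by vertex.

\begin{definition}\label{defa}
For a vertex $v$ of a segment $J$, let $\rho_v\ge1$ be its position counted from the nearer end of $J$. Given $c\ge0$, put
\[
a_v:=\frac{c}{\sqrt{\rho_v}}+\frac{\tau k_J}{d_J}.
\]
\end{definition}

\begin{lemma}[Level set bound]\label{llevel}
Let $\tau\ge c\sqrt{d_{\max}}$, and let $\epsilon$ be any vector with
\begin{equation}\label{eF}
\abs{\epsilon(I)}\le c\sqrt{\abs{I}}\qquad\text{for every end interval }I.
\end{equation}
Then $Z(h)\le\sum_{v\in V}a_v\abs{h_v}$ for all $h\in\R^n$.
\end{lemma}

\begin{proof}
This is shown in Appendix \ref{appA}.
\end{proof}

Thus we may take $R=\norm{a}_2$, and computing this norm gives the main theorem.

\begin{theorem}[Oracle inequality for graphs cut into path graphs]\label{tmain}
Let $\delta\in(0,1)$, $L\ge\log(2n/\delta)$ and $\lambda\ge\sigma\sqrt{2Ld_{\max}}/n$. With probability at least $1-\delta$,
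\[
\norm{\widehat f-f^0}_n^2\le\E(S)+2n\lambda^2K+8\sigma^2L\,\frac{r}{n}\log\left(\frac{en}{r}\right).
\]
\end{theorem}

\begin{proof}
This is shown in Appendix \ref{appA}.
\end{proof}

\begin{remark}
The edges that connect the $g$ paths enter $Z$ with a negative sign, and the proof discards them. For this reason branching points play no role, and $\G$ may even contain cycles. The segments may have any length.
\end{remark}

\section{Path graphs, branched path graphs and large enough trees}\label{sec3}

\subsection{Compatibility constant}

The compatibility constant is given by
\[
\kappa^2(S):=\inf\left\{(s+1)\norm{h}_n^2:\Phi(h)=1\right\},
\]
with $\inf\emptyset=\infty$. We did not need it for Theorem \ref{tmain}. Its lower bound is nevertheless the noiseless case of Lemma \ref{llevel}.

\begin{corollary}[Lower bound on the compatibility constant]\label{ccomp}
For $S\ne\emptyset$ we have $\kappa^2(S)\ge(s+1)/(nK)$.
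\end{corollary}

\begin{proof}
This is shown in Appendix \ref{appB}.
\end{proof}

Since $4/d\le1/u+1/(d-u)$ for $0<u<d$, this contains Lemmas 4.1 and 5.1 of \citet{OvdG18}. The case of the path graph is due to \citet{vdG18}.

\subsection{Oracle inequality}

Form a vector $\Delta$ as follows. A segment with $k_J=1$ contributes the entry $d_J$. A segment with $k_J=2$ contributes the two entries $\lfloor d_J/2\rfloor$ and $\lceil d_J/2\rceil$. Then $\Delta$ has $2s$ entries, and $\bar\Delta_h$ denotes their harmonic mean. For $s=0$ we read $s/\bar\Delta_h$ as $0$.

\citet{OvdG18} consider the following two settings, each with its own logarithmic term $B$.

\begin{itemize}
\item[(a)] \textbf{Large enough trees} (their Corollary 6.1, and Corollary 4.4 when $g=1$). Every segment has at least four vertices, and
\[
B:=5(s+g)\log\left(\frac{n}{s+g}\right).
\]
\item[(b)] \textbf{The path graph with one branch}, cut into $g=3$ paths (their Corollary 5.4). The three segments next to the branching point have at least two vertices, the other $s$ segments have at least four, and
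\[
B:=\frac52(2s+3)\log\left(\frac{n+1}{2s+3}\right)+\zeta.
\]
Here $\zeta\ge0$ depends on the position of the jumps around the branching point. Its value will not matter.
\end{itemize}

\begin{corollary}[The oracle inequality of Ortelli and van de Geer]\label{cmain}
Assume (a) or (b). Let $\delta\in(0,1)$, $\gamma\ge1$, $L=\log(4(n-s-1)/\delta)$ and $\lambda=\gamma\sigma\sqrt{2L/n}$. With probability at least $1-\delta$,
\[
\norm{\widehat f-f^0}_n^2\le\E(S)+8\sigma^2L\left(\frac{\gamma^2s}{\bar\Delta_h}+\frac{B}{n}\right).
\]
\end{corollary}

\begin{proof}
This is shown in Appendix \ref{appB}.
\end{proof}

\begin{remark}
The bound stated by \citet{OvdG18}, for $\gamma>1$ and the same $\lambda$, is
\[
\E(S)+\frac{8\sigma^2\log(2/\delta)}{n}+\frac{4\sigma^2(s+1)}{n}+8\sigma^2L\left(\frac{2\gamma^2s}{\bar\Delta_h}+\frac{B}{n}\right).
\]
Corollary \ref{cmain} implies it term by term. The harmonic term is halved, the second and third summands are gone, and $\zeta$ may be replaced by $0$.
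\end{remark}

\section{Extension to arbitrary tree graphs}\label{sec4}

Now let $\G$ be any tree and $S$ any set of edges, with no decomposition into paths. Level sets still remove the need for weights. In place of the end intervals, we take a union bound over all vertex sets and count them by their boundary edges. Counting of this kind is familiar from $\ell_0$ penalization, see \citet{FG18}.

\begin{theorem}[Oracle inequality with the unweighted compatibility constant]\label{ttree}
Let $\G$ be a tree, $\delta\in(0,1)$, $L\ge\log(3n/\delta)$ and $\lambda\ge\sigma\sqrt{2L/n}$. With probability at least $1-\delta$, simultaneously for all $S\subseteq E$,
\[
\norm{\widehat f-f^0}_n^2\le\E(S)+\frac{2\lambda^2(s+1)}{\kappa^2(S)}+8\sigma^2L\,\frac{2s+1}{n}\log(en).
\]
\end{theorem}

\begin{proof}
This is shown in Appendix \ref{appC}.
\end{proof}

The tool from which \citet{OvdG18} derive their corollaries is an inequality with a weighted compatibility constant, their Theorem 2.5. None of our results uses it. It does not follow from Theorem \ref{ttree}, because of the factor $\log(en)$, so for completeness we prove it too. That proof is a condensed form of theirs, which goes back to \citet{DHL17}, and we claim no new idea for it.

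Root the tree, and let $X_e$ be the indicator of the vertices that the edge $e$ separates from the root. Let $\Pi$ be the orthogonal projection onto the span of the constant vector and the $X_e$ with $e\in S$. For $\gamma>1$ put $\omega_e:=\norm{(\mathrm{I}_n-\Pi)X_e}_n$ and $w_e:=1-\omega_e/\gamma$. Define $\kappa_w(S)$ like $\kappa(S)$, with $\Phi$ replaced by
\[
\Phi_w(h):=\norm{(Dh)_S}_1-\sum_{e\notin S}w_e\abs{(Dh)_e}.
\]

\begin{theorem}[Theorem 2.5 in \citet{OvdG18}]\label{tweight}
Let $\G$ be a tree, $s\le n-2$, $\delta\in(0,1)$, $L=\log(4(n-s-1)/\delta)$ and $\lambda=\gamma\sigma\sqrt{2L/n}$. With probability at least $1-\delta$,
\[
\norm{\widehat f-f^0}_n^2\le\E(S)+\frac{4\sigma^2}{n}\left(s+1+2\log(2/\delta)+\frac{\gamma^2(s+1)}{\kappa_w^2(S)}L\right).
\]
\end{theorem}

\begin{proof}
This is shown in Appendix \ref{appC}.
\end{proof}

\section{Conclusion}\label{sec5}

The oracle inequality with the harmonic mean follows from the basic inequality, the coarea formula and a bound on partial sums of the noise. Its two terms are visible in the vector $a$. The harmonic term comes from spreading the penalty of the adjacent jumps evenly over a segment. The logarithmic term comes from the noise near the ends of the segment.

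\appendix

\section{Proofs of Section \ref{sec2}}\label{appA}

\subsection*{Deterministic part}

\begin{proof}[Proof of Lemma \ref{lbasic}]
Fix $f$ and put $h:=\widehat f-f$. The function $x\mapsto\norm{Y-x}_2^2+2\tau\norm{Dx}_1$ is $\norm{x}_2^2$ plus a convex function, and $\widehat f$ minimizes it. Hence its value at $f$ exceeds its value at $\widehat f$ by at least $\norm{h}_2^2$. With $Y=f^0+\epsilon$ this reads
\[
\norm{\widehat f-f^0}_2^2\le\norm{f-f^0}_2^2+2\epsilon'h+2\tau\left(\norm{Df}_1-\norm{D\widehat f}_1\right)-\norm{h}_2^2.
\]
The triangle inequality, applied on $S$ and on $-S$, gives $\norm{Df}_1-\norm{D\widehat f}_1\le\Phi(h)+2\norm{(Df)_{-S}}_1$. Moreover $2Z(h)-\norm{h}_2^2\le2R\norm{h}_2-\norm{h}_2^2\le R^2$. Divide by $n$ and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{llevel}]
Let $A_t:=\{v:h_v>t\}$ for $t>0$ and $A_t:=\{v:h_v<t\}$ for $t<0$. Integrating over $t\in\R$, we have
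\[
h_v=\int\sgn(t)1_{\{v\in A_t\}}\,dt,\qquad
\abs{h_v}=\int1_{\{v\in A_t\}}\,dt,\qquad
\abs{(Dh)_e}=\int1_{\{e\in\partial A_t\}}\,dt.
\]
Therefore $\sum_va_v\abs{h_v}=\int a(A_t)\,dt$ and
\begin{equation}\label{ecoarea}
Z(h)\le\int\Big(\abs{\epsilon(A_t)}+\tau\Phi(1_{A_t})\Big)dt,\qquad\text{where }\Phi(1_A)=\abs{\partial A\cap S}-\abs{\partial A\setminus S}.
\end{equation}
It suffices to show that $\abs{\epsilon(A)}+\tau\Phi(1_A)\le a(A)$ for every $A\subseteq V$.

Split $A$ into its maximal intervals. For such an interval $I$ in a segment $J$, let $p_I$ count the edges of $S$ attached to $I$, and let $q_I$ count the edges of $J$ that leave $I$. Then $\abs{\partial A\cap S}\le\sum_Ip_I$ and $\abs{\partial A\setminus S}\ge\sum_Iq_I$. So it suffices to show that
\[
\abs{\epsilon(I)}+\tau(p_I-q_I)\le a(I).
\]
If $I$ is an end interval, then $\rho_v\le\abs{I}$ on $I$, and \eqref{eF} gives $\abs{\epsilon(I)}\le\sum_{v\in I}c/\sqrt{\rho_v}$. There are three cases.
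\begin{itemize}
\item \emph{$I=J$.} Then $p_I-q_I=k_J$, and $\abs{\epsilon(I)}+\tau k_J\le a(I)$.
\item \emph{$I\ne J$ contains an end of $J$.} Then $p_I\le1=q_I$, and $\abs{\epsilon(I)}\le a(I)$.
\item \emph{$I$ contains no end of $J$.} Then $p_I-q_I=-2$. As $I$ is the difference of two nested end intervals, $\abs{\epsilon(I)}\le2c\sqrt{d_J}\le2\tau$.\qedhere
\end{itemize}
\end{proof}

\subsection*{Random part}

For a standard Gaussian variable $\xi$ and $x\ge0$,
\begin{equation}\label{etail}
\pr(\abs{\xi}>x)=\sqrt{2/\pi}\int_0^\infty e^{-(x+u)^2/2}\,du\le e^{-x^2/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tmain}]
Take $c:=\sigma\sqrt{2L}$, so that $\tau\ge c\sqrt{d_{\max}}$. By \eqref{etail} and a union bound, \eqref{eF} fails with probability at most $2ne^{-L}\le\delta$. When it holds, Lemma \ref{llevel} and the Cauchy--Schwarz inequality let us apply Lemma \ref{lbasic} with $R=\norm{a}_2$. On a segment $\rho_v$ takes each value at most twice, so $\sum_{v\in J}1/\rho_v\le2\log(ed_J)$. By concavity of the logarithm,
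\[
\norm{a}_2^2\le2\tau^2K+4c^2\sum_J\log(ed_J)\le2n^2\lambda^2K+8\sigma^2Lr\log(en/r).\qedhere
\]
\end{proof}

\section{Proofs of Section \ref{sec3}}\label{appB}

\begin{proof}[Proof of Corollary \ref{ccomp}]
Lemma \ref{llevel} with $\epsilon=0$, $c=0$ and $\tau=1$ gives $\Phi(h)\le\norm{a}_2\norm{h}_2=\sqrt{nK}\norm{h}_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
We only have to compare constants. Put $N:=r$ in setting (a) and $N:=2s+3$ in setting (b). In (a) we have $n\ge4r$, and in (b) we have $n\ge4s+6$. So in both settings
\[
s+1\le r\le N\le n/2.
\]
Hence $4(n-s-1)\ge2n$. Since also $d_{\max}\le n$ and $\gamma\ge1$, Theorem \ref{tmain} applies.

From $4/d\le1/\lfloor d/2\rfloor+1/\lceil d/2\rceil$ we get $K\le\sum_i1/\Delta_i=2s/\bar\Delta_h$. Thus
\[
2n\lambda^2K=4\gamma^2\sigma^2LK\le8\sigma^2L\,\gamma^2s/\bar\Delta_h.
\]
Finally, $x\mapsto x\log(en/x)$ increases on $(0,n]$, and $1\le\frac32\log2\le\frac32\log(n/N)$. Therefore
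\[
r\log(en/r)\le N\log(en/N)\le\tfrac52N\log(n/N)\le B.\qedhere
\]
\end{proof}

\section{Proofs of Section \ref{sec4}}\label{appC}

In both proofs $c:=\sigma\sqrt{2L}$. We write $x^+$ and $x^-$ for the positive and negative parts of $x$.

\begin{proof}[Proof of Theorem \ref{ttree}]
\emph{Random part.} In a tree, $\partial A$ determines $A$ up to complement. So at most $2\binom{n-1}{b}$ sets have $b$ boundary edges. By \eqref{etail}, the event
\begin{equation}\label{ecuts}
\abs{\epsilon(A)}\le c\sqrt{\abs{A}\max(\abs{\partial A},1)}\qquad\text{for all }A\subseteq V
\end{equation}
fails with probability at most
\[
e^{-L}+2\sum_{b\ge1}\binom{n-1}{b}e^{-Lb}\le2\left((1+e^{-L})^n-1\right)\le2\left(e^{\delta/3}-1\right)\le\delta.
\]

\emph{Deterministic part.} Assume \eqref{ecuts}, and fix $S$. Write $\phi(A):=\Phi(1_A)$. Then
\[
\abs{\partial A}=2\abs{\partial A\cap S}-\phi(A)\le2s+\phi(A)^-.
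\]
Because $\phi(A)$ is an integer, $\sqrt{\phi(A)^-}\le\phi(A)^-$. Also $c\sqrt{\abs{A}}\le\tau$. So \eqref{ecuts} gives $\abs{\epsilon(A)}\le c\sqrt{(2s+1)\abs{A}}+\tau\phi(A)^-$. Inequality \eqref{ecoarea} holds on any graph, and it yields
\[
Z(h)\le c\sqrt{2s+1}\int\sqrt{\abs{A_t}}\,dt+\tau\int\phi(A_t)^+\,dt.
\]

For the first integral, let $x_1\ge x_2\ge\cdots$ be the positive entries of $h$. Since $\sqrt m\le\sum_{j\le m}j^{-1/2}$,
\[
\int_0^\infty\sqrt{\abs{A_t}}\,dt\le\sum_j\frac{x_j}{\sqrt j}\le\sqrt{\log(en)}\,\norm{h^+}_2.
\]
Negative $t$ are treated in the same way with $h^-$. The first integral is therefore at most $\sqrt{2\log(en)}\norm{h}_2$.

For the second integral, keep only the levels in $T:=\{t:\phi(A_t)>0\}$ and put
\[
\tilde h_v:=\int_T\sgn(t)1_{\{v\in A_t\}}\,dt.
\]
Then $\abs{\tilde h_v}\le\abs{h_v}$. If $h_u\ge h_v$, then $\sgn(t)(1_{\{u\in A_t\}}-1_{\{v\in A_t\}})\ge0$ for all $t$. Hence $\abs{(D\tilde h)_e}=\int_T1_{\{e\in\partial A_t\}}\,dt$ for every edge $e$, and
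\[
\int\phi(A_t)^+\,dt=\Phi(\tilde h)\le\frac{\sqrt{s+1}}{\kappa(S)}\norm{\tilde h}_n\le\frac{\sqrt{s+1}}{\kappa(S)}\norm{h}_n.
\]
Apply Lemma \ref{lbasic} with $R=c\sqrt{2(2s+1)\log(en)}+\lambda\sqrt{n(s+1)}/\kappa(S)$, and use $(x+y)^2\le2x^2+2y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tweight}]
\emph{Random part.} By \eqref{etail}, outside an event of probability $(n-s-1)e^{-L}=\delta/4$ we have
\[
\abs{\epsilon'(\mathrm{I}_n-\Pi)X_e}\le c\sqrt n\,\omega_e=\tau(1-w_e)\qquad\text{for all }e\notin S.
\]
As $\Pi$ has rank $s+1$, we have $\ex\exp(\norm{\Pi\epsilon}_2^2/(4\sigma^2))=2^{(s+1)/2}$. By Markov's inequality, outside an event of probability $\delta/2$,
\[
\norm{\Pi\epsilon}_2^2\le2\sigma^2\left(s+1+2\log(2/\delta)\right).
\]

\emph{Deterministic part.} Orient the edges away from the root. Then $h-\sum_e(Dh)_eX_e$ is constant, so
\[
\epsilon'h=(\Pi\epsilon)'h+\sum_{e\notin S}(Dh)_e\,\epsilon'(\mathrm{I}_n-\Pi)X_e.
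\]
It follows that
\[
Z(h)\le\norm{\Pi\epsilon}_2\norm{h}_2+\tau\Phi_w(h)\le\left(\norm{\Pi\epsilon}_2+\frac{\lambda\sqrt{n(s+1)}}{\kappa_w(S)}\right)\norm{h}_2.
\]
Apply Lemma \ref{lbasic} and $(x+y)^2\le2x^2+2y^2$.
\end{proof}

\end{document}
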